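# Global weak solutions for an incompressible, shear-thinning fluid interacting with a linearly elastic membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional incompressible fluid of power-law type, with exponent $8/5<p<2$, beneath a membrane whose transverse displacement obeys the undamped linear wave equation. The graph of the displacement is the moving boundary of the fluid. A displacement of finite energy lies only in $H^1$, so it may be discontinuous and unbounded. We show that weak solutions exist for all times and all data of finite energy.

## 1. Introduction

The theory of weak solutions for a three-dimensional viscous fluid bounded by a thin elastic wall began with the work of Chambolle, Desjardins, Esteban and Grandmont [6] on damped plates. Grandmont [10] removed the damping. Lengeler and Růžička [14] treated linear Koiter shells, and Muha and Schwarzacher [19] nonlinear ones. Lengeler [13] extended [14] to generalized Newtonian fluids with $p>6/5$. Recent results concern the absence of contact [3] and slip conditions [16]. In all these papers the wall resists bending. Its displacement is then bounded in $H^2$, and the boundaries of the approximate fluid domains converge uniformly.

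Many wall models in hemodynamics have no bending term and are of second order [21]. For such walls, strong solutions are known for short times or small data [11, 15]. Weak solutions are known for two-dimensional fluids [18], where $H^1$ functions on the wall are continuous; see also [12] for shear-thickening fluids and a damped wall. For a three-dimensional fluid this continuity is lost, and the fluid region need not have a single interior point. To our knowledge, no existence result for finite-energy data is available in this situation for any viscous fluid. In the present paper we prove one for shear-thinning fluids with $8/5<p<2$. The Newtonian case $p=2$ is not covered; Remark 2.14 shows why our method stops there.

The main observation is that an $H^1$ graph differs from a smoothed graph essentially by a few thin needles at each scale, and that a fluid with $p<2$ flows around these needles at negligible cost. We construct time-dependent operators which remove the needles from the support of a test function and keep it divergence-free. At a single scale they resemble the restriction operators of homogenization theory [1]. For the compactness of the velocities we use the technique of [14] of applying the Arzelà–Ascoli theorem and Ehrling's lemma directly to the weak formulation. The viscous stress is identified by a div-curl argument which tolerates the errors caused by the needles.

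The paper is organized as follows. In Subsections 1.1–1.3 we introduce the model and its energy. In Section 2 we study subgraphs of $H^1$ functions. Section 3 contains the main result and its proof. We prove compactness of the velocities in Subsection 3.1, identify the stress in Subsection 3.2, construct approximate solutions in Subsection 3.3, and pass to the limit in Subsection 3.4. Two technical lemmas are proved in the appendix.

### 1.1. The membrane and the viscous stress

Let $\omega:=\mathbb R^2/\mathbb Z^2$. We write $(x,z)$ for points of $\omega\times\mathbb R$, and the subscript $H$ denotes horizontal components and derivatives. The membrane is the graph of a function $h$ on $\omega$, with elastic energy $\frac12\int_\omega|\nabla h|^2$. The fluid fills
$$\Omega_h:=\{(x,z)\mid z<h(x)\}.$$
We take the depth to be infinite because $h$ need not be bounded below.

The viscous stress is $S(Du)$, where $Du$ is the symmetric gradient of the velocity. We assume that $S$ is a continuous map of the symmetric $3\times3$ matrices into themselves, that $S(0)=0$, and that for some $p\in(8/5,2)$
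$$|S(A)|\le c(1+|A|)^{p-1},\qquad S(A):A\ge c^{-1}|A|^p\ \text{ for }|A|\ge1,$$
$$(S(A)-S(B)):(A-B)>0\ \text{ for }A\ne B.$$
Examples are the power law $|A|^{p-2}A$ and the Carreau law $(1+|A|^2)^{(p-2)/2}A$. We fix
$$\sigma:=\max\{p,\,4/(5p-6)\}<2 .$$

### 1.2. Statement of the problem

With $N:=(-\nabla h,1)$ and all physical constants equal to $1$, the system is
$$
\begin{aligned}
\partial_tu+(u\cdot\nabla)u-\operatorname{div}S(Du)+\nabla\pi=0,\quad \operatorname{div}u&=0&&\text{in }\Omega_{h(t)},\\
u&=\partial_th\,e_3&&\text{at }z=h,\\
\partial_t^2h-\Delta h&=\pi-e_3\cdot S(Du)N&&\text{at }z=h,\\
(h,\partial_th,u)&=(h_0,h_1,u_0)&&\text{at }t=0 .
\end{aligned}\tag{1.1}
$$

### 1.3. Formal a-priori estimates

Multiply the fluid equation by $u$ and the membrane equation by $\partial_th$. The boundary terms cancel, and Reynolds' transport theorem gives
$$\frac{d}{dt}\mathcal E+\int_{\Omega_{h}}S(Du):Du=0,\qquad \mathcal E:=\frac12\int_{\Omega_h}|u|^2+\frac12\int_\omega|\partial_th|^2+|\nabla h|^2 .\tag{1.2}$$
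The mean of $h$ is constant in time. We shall use no other a-priori information.

## 2. Variable domains

Let $I:=(0,T)$ and $Q_k:=I\times\omega\times(k,k+1)$ for $k\in\mathbb Z$. Let $Y_E$ be the set of functions whose norms in $W^{1,\infty}(I,L^2(\omega))$ and $L^\infty(I,H^1(\omega))$ are at most $E$. Functions on $\Omega_h$, including $Du$, are extended by zero.

Constants may depend on $S$, $T$, $E$, on Lebesgue exponents, and on the parameters $\delta,\epsilon$ below. They never depend on $h\in Y_E$ or on the indices $j,J,k,n$. The same applies to the threshold in the phrase "$J$ large".

Write $\langle f\rangle_{y,r}$ for the mean of $f$ over the disc $B(y,r)\subset\omega$. Poincaré's inequality along a chain of discs gives
$$|\langle f\rangle_{y,r}-\langle f\rangle_{y_0,R}|\le c\,(1+\log(R/r))\,\|\nabla f\|_{L^2(B(y_0,R))}\quad\text{if }B(y,r)\subset B(y_0,R).\tag{2.1}$$
For $0<\delta<1/4$ we define the *lower envelope*
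$$f_\delta(x):=\inf\{\langle f\rangle_{y,r}\mid 0<r\le\delta,\ |y-x|\le r^{1-\delta}\}-\delta .\tag{2.2}$$
Such tangential approach regions are familiar from [20]. The envelope increases as $\delta$ decreases, and $f_\delta\le f-\delta$ almost everywhere. For $h\in Y_E$ the function $h_\delta$ is upper semicontinuous in $(t,x)$ and bounded above by a constant.

For $0<\epsilon\le1/20$ we use the scales
$$R_j:=\exp(-(1+\epsilon)^j),\qquad\text{so that }R_{j+1}=R_j^{1+\epsilon}.$$
Let $h_\delta^J\ge h_\delta$ be defined by (2.2) with the additional restriction $r\ge R_{J+1}$. This function is continuous, and (2.1) gives $h^J_\delta>-2^J$ for large $J$.

Let $N_j(t)$ be the set of $x\in\omega$ for which two of the means
$$\langle h(t)\rangle_{y,r},\qquad |y-x|\le R_j,\quad R_{j+2}\le r\le R_j,$$
differ by more than $2^{-j}$. These are the needles at scale $R_j$. Put $N^J:=\bigcup_{j\ge J}N_j$. Summing over the scales, we find for $x\notin N^J(t)$
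$$|\langle h(t)\rangle_{y,r}-\langle h(t)\rangle_{x,R_J}|\le2^{1-J}\quad\text{if } r\le R_{J+1},\ |y-x|\le r^{1/(1+\epsilon)}.\tag{2.3}$$

**Lemma 2.4.** *Let $h\in Y_E$ and let $j$ be large. For $t\in\bar I$ there is a finite union of discs $Z_j(t)\supset N_j(t)$ whose radii sum to at most $R_j^{1-\epsilon^2}$. There are linear operators $T_j(t)$, smooth in $t$, which act on functions and on vector fields on $\omega$ and have the following properties.*

(a) *$\operatorname{div}_HT_jV=T_j\operatorname{div}_HV$ and $\int T_jf=\int f$.*

(b) *Outside $Z_j$ we have $T_jf=T_j^*f=f$ and $(\partial_tT_j)f=0$. The support of $T_jf$ lies within distance $2R_j^{1-\epsilon^2}$ of that of $f$. Moreover, $T_jf=0$ within distance $R_j$ of $N_j$.*

(c) *There is a function $0\le\zeta_j\le1$, equal to $1$ outside $Z_j$, such that for $A\in\{T_j,T_j^*\}$ and $1<q<\infty$*
$$\|Af\|_q+R_j\|\nabla Af-\zeta_j\nabla f\|_q+R_j^{1+4\epsilon}\|(\partial_tT_j)f\|_q\le cR_j^{-\epsilon^2}\|f\|_q .$$

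(d) *For fixed $j$, only finitely many families $(Z_j,T_j)$ occur as $h$ varies in $Y_E$.*

*Proof.* Let $\kappa:=\epsilon^2/(c_1+2)$, with $c_1$ from Lemma A.1. Fix a maximal $R_j$-separated set of points in $\omega$ and a uniform time grid $(t_l)$ with step between $R_{j+3}/2$ and $R_{j+3}$. Call one of these points $y_0$ *bad at $t_l$* if
$$\int_{B(y_0,3R_j)}|\nabla h(t_l)|^2>R_j^\kappa .$$
At most $cR_j^{-\kappa}$ points are bad at $t_l$.

Suppose that $y_0$ is not bad at $t_l$, that $|x-y_0|\le R_j$, and that $|t-t_l|\le R_{j+3}$. By (2.1) and the bound on $\partial_th$, the means defining $N_j(t)$ differ by at most
$$c|\log R_j|R_j^{\kappa/2}+cR_{j+3}/R_{j+2}<2^{-j}.$$
So for these $t$, the set $N_j(t)$ lies within distance $R_j$ of the bad points.

Start with the closed discs $\bar B(y_0,3R_j)$ about the bad points. Whenever two discs meet, replace them by a disc which contains both and whose radius is at most the sum of their radii. We end with disjoint discs $B(y_i,r_i)$ such that $\sum r_i\le cR_j^{1-\kappa}$. Each $B(y_0,2R_j)$ lies in some $B(y_i,r_i-R_j)$. Let $T_{j,l}$ be the operator of Lemma A.1, with $R=R_j$, in each of these discs, and the identity elsewhere.

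Finally set $T_j(t):=\sum_l\theta_l(t)T_{j,l}$, where $(\theta_l)$ is a smooth partition of unity with $\operatorname{supp}\theta_l\subset(t_{l-1},t_{l+1})$ and $|\theta_l'|\le c/R_{j+3}\le cR_j^{-1-4\epsilon}$. Let $Z_j(t)$ consist of the discs belonging to those $l$ with $t\in(t_{l-1},t_{l+1})$. Since $r_i/R_j\le cR_j^{-\kappa}$, Lemma A.1 gives (a)–(c). The construction depends only on which points are bad at which grid times, which gives (d). ∎

We now compose these operators from large to small scales. Put
$$T^J:=\lim_{k\to\infty}T_k\cdots T_{J+1}T_J,\qquad Z^J:=\bigcup_{j\ge J}Z_j .$$
On a field $(v_H,v_3)$ in $\omega\times\mathbb R$ the operators act at fixed $z$, treating $v_H$ as a vector field and $v_3$ as a function. They commute with $\partial_z$ and hence preserve the condition $\operatorname{div}v=0$.

**Proposition 2.5.** *Let $J$ be large and $1<q<r<\infty$ with $1/q-1/r\ge10\epsilon$. The limit $T^J$ exists in the operator norm from $L^r(\omega)$ to $L^q(\omega)$, uniformly in $t$ and in $h\in Y_E$. The function $T^Jf$ vanishes on $N^J$ and at distance at least $R_J^{1-\epsilon}$ from $\operatorname{supp}f$. For $A\in\{T^J,T^{J*}\}$ we have $Af=f$ outside $Z^J$ and*
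$$\|Af-f\|_q\le cR_J^\epsilon\|f\|_r .$$
*If $r<2$, then also*
$$\|Af-f\|_{W^{1,q}}+\|(\partial_tT^J)f\|_q\le cR_J^\epsilon\|f\|_{W^{1,r}} .$$

*Proof.* The norm of $T_k\cdots T_J$ on $L^r$ is at most $\prod_{j\le k}cR_j^{-\epsilon^2}\le cR_k^{-2\epsilon}$. The increment $(T_k-1)T_{k-1}\cdots T_Jf$ is supported in $Z_k$, and $|Z_k|\le\pi R_k^{2-2\epsilon^2}$. By Hölder's inequality its $L^q$ norm is at most $cR_k^\epsilon\|f\|_r$ as soon as $1/q-1/r\ge2\epsilon$. This proves convergence. It also proves the first estimate, under this weaker condition, for all products of consecutive operators, and by duality for their adjoints.

The support statements follow from Lemma 2.4(b), because $\sum_{i>j}2R_i^{1-\epsilon^2}<R_j$ and $\sum_{j\ge J}2R_j^{1-\epsilon^2}<R_J^{1-\epsilon}$.

For the last estimate it suffices to treat finite products $A$. The term $(1-\prod\zeta_j)\nabla f$ is estimated by Hölder's inequality on $Z^J$. Both $\nabla Af-(\prod\zeta_j)\nabla f$ and the time derivative are sums over $j$ of terms formed in three steps.

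1. The operators acting before the $j$-th one map $W^{1,r}$ boundedly to $L^{q_1}$, where $1/q_1=1/r-1/2+2\epsilon$.
2. The remainder term or the time derivative in Lemma 2.4(c) costs a factor $cR_j^{-1-5\epsilon}$ and is supported in $Z_j$. Passing to $L^{q_2}$, where $1/q_2=1/q-2\epsilon$, gains $|Z_j|^{1/2+6\epsilon}\le cR_j^{1+11\epsilon}$.
3. The remaining operators, or the remaining factors $\zeta_i$, are bounded from $L^{q_2}$ to $L^q$.

Summing over $j$ proves the claim. ∎

The next lemma compares the envelopes of two nearby displacements.

**Lemma 2.6.** *Let $\epsilon\le\delta/5$. There is $\delta'>0$ such that the following holds for large $J$. Let $h,g\in Y_E$ satisfy $\sup_t\|h-g\|_{L^2}\le R_{J+2}$, and let $N^J$ and $T^J$ belong to $g$. If $z>g_{\delta'}(t,x)$, then either $x\in N^J(t)$, or $z>h^J_\delta(t,\cdot)$ on $B(x,R_J^{1-\epsilon})$. Consequently:*

(i) *if $W=0$ on $\{z>h_\delta^J\}$, then $T^JW=0$ on $\{z>g_{\delta'}\}$;*

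(ii) *$h_\delta^J\le g_{\delta'}$ outside $N^J$;*

(iii) *$T^JW=0$ on $\{g_{\delta'}<z\le-2^J\}$ for every $W$.*

*Proof.* Choose $\delta'\le\epsilon/2$ with $(\delta')^{\delta/2}\le1/2$. Let $x\notin N^J(t)$ and $z>\langle g\rangle_{y,r}-\delta'$, where $r\le\delta'$ and $|y-x|\le r^{1-\delta'}$. If $r<R_{J+1}$, then (2.3) allows us to replace $(y,r)$ by $(x,R_{J+1})$ with an error of at most $2^{2-J}$. For $r\ge R_{J+1}$ the means of $g$ and $h$ differ by at most $R_{J+1}^\epsilon$. So we may assume $r\ge R_{J+1}$ and $z>\langle h\rangle_{y,r}-\delta$.

Now $R_J^{1-\epsilon}\le r^{1-2\epsilon}$. Hence every $x'\in B(x,R_J^{1-\epsilon})$ satisfies $|x'-y|\le2r^{1-\delta/2}\le r^{1-\delta}$, and thus $z>h_\delta^J(t,x')$. Claims (i) and (ii) follow. For (iii) take $h=g$ and use $g^J_\delta>-2^J$. ∎

**Lemma 2.7.** *Let $f\in H^1(\omega)$ and $\tau>0$. Up to a null set, $\{f_\delta<f-\tau\}$ is covered by discs whose radii have a sum tending to $0$ as $\delta\to0$. In particular, $f_\delta\nearrow f$ almost everywhere.*

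*Proof.* Take $h=f$, $\epsilon=1/20$ and $J$ large with $2^{2-J}\le\tau/2$. By (2.3) and Lebesgue's differentiation theorem, the set lies in $Z^J$ for $\delta\le\min\{R_{J+1},\epsilon/2,\tau/2\}$. ∎

We have no uniform Korn inequality in $\Omega_h$. The following lemma replaces it.

**Lemma 2.8.** *Let $h\in Y_E$ be Lipschitz. Let $u(t)\in W^{1,p}(\Omega_{h(t)})$ have trace $\partial_th\,e_3$, and assume $\|u\|_{L^\infty_tL^2}+\sup_k\|Du\|_{L^p(Q_k)}\le E$. The following bounds are independent of the Lipschitz constant of $h$.*

(a) *For $s\in(\sigma,2)$ there is $a=a(p,s)>2$ such that $\|1_{\{z\le h_\delta\}}u\|_{L^a_{t,z}L^{2s'}_x(Q_k)}\le c$.*

(b) *There is $r>1$ such that $\|u_H\|_{L^p_{t,z}W^{1,p}_x(Q_k)}+\|u_3u_H\|_{L^r(Q_k)}\le c$.*

*Proof.* (a) Fix $t$ and $X=(x,z)$ with $z\le h_\delta(x)$. We first show that most short segments starting at $X$ lie in the fluid. Let $\epsilon=\delta/5$, let $j$ be large, and consider the annulus
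$$R_{j+1}^{1-\delta}<|x'-x|\le R_j^{1-\delta}.$$
There $\langle h\rangle_{x',R_j}\ge z+\delta$. By (2.3) we get $h(x')\ge z+\delta/2$ unless $x'\in Z^j$. Seen from $x$, the part of $Z^j$ in this annulus subtends a total angle of at most
$$cR_j^{1-\epsilon^2}/R_{j+1}^{1-\delta}\le cR_j^{\delta/2}.$$
These angles are summable. Hence there are $\ell=\ell(\delta,E)\in(0,\delta/4)$ and a set $\Gamma\subset\mathbb S^2$ of at least half the full measure such that $X+[0,\ell]e\subset\Omega_h$ for $e\in\Gamma$.

Along such a segment the derivative of $u\cdot e$ is $Du\,e\cdot e$. Moreover, $\int_\Gamma|\xi\cdot e|\,de\ge|\xi|/c$ for all $\xi\in\mathbb R^3$. Averaging over the segments gives, almost everywhere in $\{z\le h_\delta\}$,
$$|u|\le c\,K*(|Du|+|u|),\qquad K(X):=|X|^{-2}1_{\{|X|\le\ell\}} .$$
For $p<\beta<\infty$, convolution with $K(\cdot,z)$ maps $L^p(\omega)$ to $L^\beta(\omega)$ with norm at most $c|z|^{2/\beta-2/p}$. By Young's inequality in $z$, the function $1_{\{z\le h_\delta\}}u$ is therefore bounded in $L^p_tL^\alpha_zL^\beta_x(Q_k)$ if $\alpha\ge p$ and
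$$1/\alpha+2/\beta>3/p-1 .$$
Interpolate with $L^\infty_tL^2$, giving the first space the weight $\theta=p/a$. This yields the claim if
$$\frac1a=\frac\theta\alpha+\frac{1-\theta}2,\qquad\frac1{2s'}=\frac\theta\beta+\frac{1-\theta}2 .$$
For $a=2$ these relations give $\alpha=2$ and $1/\beta=1/2-1/(ps)>0$. The strict inequality above then reads $s>4/(5p-6)$. It therefore holds, and it still holds for $a$ slightly larger than $2$.

(b) The field $u_H$ has trace zero, so Korn's inequality on $\omega$ gives the first bound. Extend $u_3$ above the graph by $\partial_th$. The $z$-derivative of this extension is $(Du)_{33}$, so $u_3$ is bounded in $L^p_tL^\infty_zL^p_x(Q_k)$. Now interpolate both bounds with $L^\infty_tL^2$, with weight $1/2$. With $1/\alpha=1/(2p)+1/4$ we obtain
$$u_H\in L^{2p}_tL^\alpha_zL^{2p}_x,\qquad u_3\in L^{2p}_tL^4_zL^\alpha_x .$$
Since $p>4/3$, all three exponents of the product exceed $1$. ∎

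**Definition 2.9.** Let $h\in Y_E$ and $s\in(\sigma,2)$. The space $\mathcal T_{\delta,s}(h)$ consists of all couples $(b,\varphi)$ such that

- $b\in C^\infty(\bar I\times\omega)$ has spatial mean zero,
- $\varphi:I\times\omega\times\mathbb R\to\mathbb R^3$ is divergence-free and equals $be_3$ on $\{z>h_\delta\}$,
- for all $m\in\mathbb N$,
$$[\varphi]_{s,m}:=\operatorname*{ess\,sup}_{t,z}\,(1+z_-)^m\|(\varphi,\nabla\varphi,\partial_t\varphi)(t,\cdot,z)\|_{L^s(\omega)}<\infty .$$

The union of these spaces over $\delta$ and $s$ is the linear space of *test functions* $\mathcal T(h)$.

By Sobolev's embedding and interpolation, $t\mapsto1_{\Omega_{h(t)}}\varphi(t)$ is continuous with values in $L^2$.

If $h$ is continuous, then $h_\delta\to h$ uniformly. In that case $\mathcal T(h)$ contains every smooth divergence-free field which vanishes at large depth and equals $be_3$ in a neighborhood of $\{z\ge h\}$. Test functions of this kind are used in [5]. For smooth $h$, shifting downwards and mollifying shows that they approximate all the usual test functions with trace $be_3$.

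For a horizontal field $W$ we write $\mathcal CW:=(\partial_zW,-\operatorname{div}_HW)$. This field is divergence-free.

**Proposition 2.10.** *Let $\sigma<s_1<s<2$, $\epsilon\le\delta/5$ and $10\epsilon\le1/s_1-1/s$. Let $h,g,J,\delta'$ be as in Lemma 2.6. Let $(b,\varphi)$ have the properties listed in Definition 2.9, except that $\varphi=be_3$ is required only on $\{z>h^J_\delta\}$. Then there is $\varphi^J$, depending linearly on $(b,\varphi)$, such that $(b,\varphi^J)\in\mathcal T_{\delta',s_1}(g)$ and*
$$[\varphi^J-\varphi]_{s_1,m}\le c_m2^{Jm}R_J^\epsilon\,([\varphi]_{s,2}+\|b\|_{C^1}).$$

*Proof.* Let $W:=-\int_z^\infty\varphi_H\,dz'$ and $w:=\varphi-be_3=\mathcal CW$. Both fields vanish on $\{z>h_\delta^J\}$. Together with their first derivatives they are bounded in $L^s(\omega)$, uniformly in $(t,z)$.

Choose a smooth partition of unity $(\vartheta_j)_{j\ge J}$ on $\mathbb R$ with uniformly bounded derivatives, such that $\operatorname{supp}\vartheta_J\subset[-2^{J+2},\infty)$ and $\operatorname{supp}\vartheta_j\subset[-2^{j+2},-2^j]$ for $j>J$. With the operators belonging to $g$, set
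$$\varphi^J:=be_3+\mathcal C\sum_{j\ge J}\vartheta_j(z)\,T^jW .$$
By Lemma 2.6(i) and (iii), every summand vanishes on $\{z>g_{\delta'}\}$. Moreover,
$$\varphi^J-\varphi=\sum_{j\ge J}\Big(\vartheta_j\,(T^j-1)w+\vartheta_j'\,\big((T^j-1)W,0\big)\Big).\tag{2.11}$$
The estimate follows from Proposition 2.5. ∎

**Remark 2.12.** Every smooth $b$ of mean zero occurs in a test function. Fix a smooth $\vartheta$ with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta=1$ on $[0,\infty)$. The field
$$F_Jb:=be_3+\mathcal C\big((1-\vartheta(z+2^J))\nabla\Delta^{-1}b\big)$$
equals $be_3$ for $z\ge-2^J$ and vanishes for $z\le-2^J-1$. Proposition 2.10 with $g=h$ turns it into a test function $(b,\mathcal F_Jb)$.

Let $P_n$ be the projection onto trigonometric polynomials in $x$ of degree at most $n$. Subtracting $(b-P_nb,\mathcal F_J(b-P_nb))$, we can approximate any test function by test functions whose first component is such a polynomial. The convergence holds in $\|b\|_{C^1}$ and in all $[\varphi]_{s,m}$, with some fixed $\delta$ and $s$.

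For $f\in H^1(\omega)$ the space of velocities of finite energy is
$$H(f):=\{(\beta,v)\in L^2(\omega)\times L^2(\omega\times\mathbb R)\mid v=0\text{ on }\{z>f\},\ \operatorname{div}(v+1_{\{z>f\}}\beta e_3)=0\}.$$
If $f_n\to f$ in $L^2$, then weak limits of elements of $H(f_n)$ lie in $H(f)$. We write $\langle(\beta,v),(b,\varphi)\rangle:=\int\beta b+\int v\cdot\varphi$. The next proposition shows that there are enough test functions.

**Proposition 2.13.** *Let $h\in Y_E$, $t\in\bar I$ and $(\beta,v)\in H(h(t))$. If $\langle(\beta,v),(b,\varphi)(t)\rangle=0$ for all $(b,\varphi)\in\mathcal T(h)$, then $(\beta,v)=0$.*

*Proof.* We suppress $t$. We show that $v$ is the gradient of a potential with boundary value $-\beta$, and then integrate by parts.

Fix $\delta$ and a small $\epsilon$, and let $O_J:=\{z<h_\delta^J\}$. Let $\psi\in C_0^\infty(O_J)$ be divergence-free. By Proposition 2.5 and Lemma 2.6(i), $(0,T^J\psi)$ becomes a test function after a cutoff in time. By de Rham's theorem,
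$$T^{J*}v=\nabla q_J\quad\text{in }O_J,\qquad q_J\in W^{1,3/2}_{\rm loc}(O_J).$$
We have $T^{J*}=T_J^*T^{J+1*}$. By Lemma 2.4(a), $T_J^*$ commutes with $\nabla$ and preserves constants. So we can choose the additive constants such that $q_J=T_J^*q_{J+1}$ for $z<-2^{J+1}$. For $x\notin Z^J$ this gives $q_J=q_{J+1}$ at large depth, while $\partial_zq_J=v_3$. Since $|Z^J|\to0$, there is a function $q$ on $\omega\times\mathbb R$ with
$$\partial_zq=v_3,\qquad q=q_J\ \text{ in }O_J\setminus(Z^J\times\mathbb R).$$

Next let $b\in C^\infty(\omega)$ have mean zero, and let $M:=2^J$. By (2.11), $\|\mathcal F_Jb-F_Jb\|_{L^2}\le o(1)\|b\|_{L^3}$ as $J\to\infty$. In the slab $-M-1<z<-M$, which lies in $O_J$, we have $\|\nabla q_J-v\|_{L^{3/2}}=o(1)$. Testing with $(b,\mathcal F_Jb)$ and integrating by parts in this slab, we obtain
$$\Big|\int_\omega b\,\Big(\beta+q_J(\cdot,-M)+\int_{-M}^\infty v_3\,dz\Big)\Big|\le o(1)\|b\|_{L^3}.$$
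Thus the function in parentheses is within $o(1)$ of a constant in $L^{3/2}(\omega)$. Outside $Z^J$ it equals $\beta+q(\cdot,h)$, which is therefore constant. We normalize this constant to zero. Then
$$q=-\beta-\int_z^\infty v_3\,dz',$$
and in particular $q$ does not depend on $\delta$.

Let $F:=\arctan$ and $\tau>0$. Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,\tau/2]$ and $\theta=1$ on $[\tau,\infty)$. We claim that $\xi:=\theta(h-z)F(q)$ lies in $H^1_{\rm loc}$, with
$$\nabla\xi=\theta(h-z)F'(q)\,v+F(q)\nabla(\theta(h-z)).$$
By Lemma 2.7, for small $\delta$ and large $J$ the set $\{h_\delta<h-\tau/4\}\cup Z^J$ is covered by discs with an arbitrarily small sum of radii. Hence there is a function $0\le\chi\le1$ on $\omega$ which vanishes on this set and is arbitrarily close to $1$ in $W^{1,1}(\omega)$. The function $\chi\xi=\chi\,\theta(h-z)F(q_J)$ vanishes for $z>h^J_\delta-\tau/4$. So it lies in $W^{1,1}_{\rm loc}$, and its gradient is $\chi$ times the claimed expression, plus $\xi\nabla\chi$. Letting $\chi\to1$ proves the claim.

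Now test $\operatorname{div}(v+1_{\{z>h\}}\beta e_3)=0$ with $\xi(x,z-\tau)$. Since $\xi$ is bounded, a cutoff at $|z|\sim L$ causes an error $O(L^{-1/2})$. Hence
$$\int v\cdot(F'(q)v)(x,z-\tau)\,dx\,dz=\int_\omega\beta\,F(q(x,h-\tau))\,dx .$$
As $\tau\to0$ we obtain $\int F'(q)|v|^2+\int\beta F(\beta)=0$. Thus $v=0$ and $\beta=0$. ∎

**Remark 2.14.** Proposition 2.10 has no analogue in $H^1$, by the example of Cioranescu and Murat [7]. Around each point of $n^{-1}\mathbb Z^2$ take the discs of radii $n^{-2}e^{-n^2}$ and $n^{-2}$. Let $g_n$ be $-1$ in the small discs, $0$ outside the large ones, and harmonic in between. Then $g_n\rightharpoonup0$ in $H^1(\omega)$.

Suppose that $f_n\to f$ strongly in $H^1(\omega)$ and that $f_n=0$ in the small discs. The squared mean of $f_n$ over the boundary of a large disc is at most $n^2$ times its Dirichlet integral over that disc. By (2.1) and the trace inequality, this mean differs from the mean over the lattice cell by at most $c\log n\,\|\nabla f_n\|_{L^2(\text{cell})}$. Multiplying the squares by $n^{-2}$ and summing over the cells gives $f=0$. So a strong $H^1_{\rm loc}$ limit of test functions for $g_n$ has no horizontal component in $-1<z<0$.

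## 3. Main result

We call the data *admissible* if $h_0\in H^1(\omega)$ and $m_0:=(h_1,u_0)\in H(h_0)$. We write $\mathcal E_0$ for their energy.

**Definition 3.1.** A couple $(h,u)$ is a *weak solution* of (1.1) in $I$ if the following conditions hold.

1. We have $h\in W^{1,\infty}(I,L^2(\omega))\cap L^\infty(I,H^1(\omega))$ and $h(0)=h_0$. The couple $m(t):=(\partial_th(t),u(t))$ lies in $H(h(t))$ and is weakly continuous in $L^2$.
2. There is a symmetric, trace-free field $Du$ on the fluid region, with $\sup_k\|Du\|_{L^p(Q_k)}<\infty$, such that
$$\int_I\int_{\Omega_h}u\cdot\operatorname{div}\Sigma+Du:\Sigma=\int_I\int_\omega\partial_th\;e_3\cdot\Sigma(t,x,h)N\tag{3.2}$$
for all symmetric matrix fields $\Sigma\in C_0^\infty(I\times\omega\times\mathbb R)$.
3. For all $(b,\varphi)\in\mathcal T(h)$ and $t\in\bar I$, with absolutely convergent integrals,
$$
\begin{aligned}
\langle m(t),(b,\varphi)(t)\rangle-\langle m_0,(b,\varphi)(0)\rangle
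&=\int_0^t\int_{\Omega_h}u\cdot\partial_t\varphi+(u\otimes u-S(Du)):\nabla\varphi\\
&\quad+\int_0^t\int_\omega\partial_th\,\partial_tb-\nabla h\cdot\nabla b .
\end{aligned}\tag{3.3}
$$

Identity (3.2) is Green's formula. It says that $Du$ is the symmetric gradient of $u$ and that $u=\partial_th\,e_3$ on the graph. Identity (3.3) follows formally from (1.1) and Reynolds' transport theorem.

**Theorem 3.4.** *Let $8/5<p<2$. For arbitrary admissible data there is a couple $(h,u)$ which is a weak solution of (1.1) in $(0,T)$ for every $T<\infty$. For all $t\ge0$ it satisfies*
$$\mathcal E(t)+\int_0^t\int_{\Omega_h}S(Du):Du\le\mathcal E_0 .\tag{3.5}$$
*As $t\to0$, $(h,\partial_th,u)(t)$ converges to $(h_0,h_1,u_0)$ strongly in $H^1\times L^2\times L^2$.*

### 3.1. Compactness

**Definition 3.6.** An *approximating sequence* consists of couples $(h_n,u_n)$ on $[0,\infty)$ and numbers $L_n\to\infty$ with the following properties for every $T$.

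1. $h_n(t)$ is a trigonometric polynomial of degree at most $n$ whose mean does not depend on $t$. Moreover, $h_n(0)=P_nh_0$ and $2\|h_n\|_\infty+6\le L_n$.
2. $u_n\in L^p(I,W^{1,p}(\Omega_{h_n}))$ is divergence-free, has trace $\partial_th_n\,e_3$, and vanishes for $z<-L_n$.
3. $m_n(t):=(\partial_th_n,u_n)(t)$ lies in $H(h_n(t))$, and (3.5) holds.
4. Identity (3.3) holds, with $u_0$ restricted to $\Omega_{h_n(0)}$, for all $(b,\varphi)\in\mathcal T(h_n)$ with $b=P_nb$ and $\varphi=0$ for $z<-L_n+1$.

We construct such a sequence in Subsection 3.3. By (3.5) it satisfies the assumptions of Lemma 2.8 with $E$ independent of $n$.

**Proposition 3.7.** *Every approximating sequence has a subsequence such that*
$$h_n\to h\ \text{ in }C(\bar I,L^2),\qquad m_n(t)\rightharpoonup m(t)=(\partial_th,u)(t)\in H(h(t))\ \text{ for all }t\in\bar I,$$
$$u_n\to u\ \text{ in each }L^1(Q_k),\qquad\partial_th_n\to\partial_th\ \text{ in }L^1(I\times\omega).$$
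*The limit $m$ is weakly continuous, and $m(0)=m_0$.*

*Proof.* By the energy bound we may assume that $h_n\to h\in Y_E$ in $C(\bar I,L^2)$ and that $m_n$ converges weakly* in $L^\infty(I,L^2)$.

Let $(b,\varphi)\in\mathcal T_{\delta,s}(h)$, where $b$ is a trigonometric polynomial in $x$. Fix $s_1\in(\sigma,s)$ and a small $\epsilon$. Choose $J_n\to\infty$ with $\sup_t\|h_n-h\|_{L^2}\le R_{J_n+2}$. Proposition 2.10 with $g=h_n$ gives fields $\varphi^{J_n}$. We cut them off at depth by setting
$$\varphi_n:=\mathcal C\Big(\vartheta(z+L_n-2)\int_{-\infty}^z\varphi_H^{J_n}\,dz'\Big).$$
For large $n$ the couple $(b,\varphi_n)\in\mathcal T_{\delta',s_1}(h_n)$ is allowed in Definition 3.6, and $[\varphi_n-\varphi]_{s_1,m}\to0$ for every $m$. In particular, $1_{\Omega_{h_n}}\varphi_n\to1_{\Omega_h}\varphi$ in $L^2$ at every time.

We claim that for some $r>1$ and some $m$,
$$\big\|u_n\cdot\partial_t\varphi_n+(u_n\otimes u_n-S(Du_n)):\nabla\varphi_n\big\|_{L^r(Q_k)}\le c\,\frac{[\varphi_n]_{s_1,m}+\|b\|_{C^1}}{(1+|k|)^2}.\tag{3.8}$$
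The set $\{z\le(h_n)_{\delta'}\}$ is bounded above, uniformly in $n$. On it, (3.8) follows from Hölder's inequality, the bound for $S(Du_n)$ in $L^{p'}(Q_k)$, and Lemma 2.8(a) with an exponent in $(\sigma,s_1)$.

On the complement we have $\varphi_n=be_3$. There the derivatives of $\varphi_n$ are bounded, and they multiply only $u_{n,3}$, $u_{n,3}u_{n,H}$ and $S(Du_n)$. So Lemma 2.8(b) applies. The decay as $k\to-\infty$ follows by interpolating the derivatives of $\varphi_n$ between $L^\infty$ and $L^{s_1}$. For $k\to+\infty$ we use that $|Q_k\cap\{z<h_n\}|$ decays faster than any power of $k$, by Sobolev's embedding. This proves (3.8).

By (3.3) and (3.8), the functions
$$c_n(t):=\langle m_n(t),(b,\varphi_n)(t)\rangle$$
are bounded and equicontinuous. They converge in the sense of distributions, hence uniformly on $\bar I$.

Now fix $t$. All weak accumulation points of $(m_n(t))$ lie in $H(h(t))$ and have the same pairing with $(b,\varphi)(t)$. By Remark 2.12 and Proposition 2.13 they coincide. So $m_n(t)\rightharpoonup m(t)$ for every $t$. The function $\lim c_n$ is continuous and equals $\langle m_0,(b,\varphi)(0)\rangle$ at $t=0$. The same uniqueness argument therefore shows that $m$ is weakly continuous and that $m(0)=m_0$.

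Let $K:=\omega\times(k,k+1)$. The distributional symmetric gradient of the zero extension of $u_n(t)$ is a measure on $K$, of mass at most
$$\|Du_n\|_{L^1(K)}+\int_\omega|\partial_th_n|(1+|\nabla h_n|).$$
Thus $u_n$ is bounded in $L^1(I,BD(K))$. The embedding $BD(K)\subset L^1(K)$ is compact [22]. Ehrling's lemma gives, for each $\gamma>0$,
$$\|u_n-u_l\|_{L^1(Q_k)}\le c\gamma+c_\gamma\int_I\|u_n-u_l\|_{H^{-2}(K)}\,dt .$$
The last integral tends to zero by dominated convergence. So $u_n\to u$ in $L^1(Q_k)$.

Finally, integrating $\partial_zu_{n,3}=(Du_n)_{33}$ gives
$$\Big\|\partial_th_n-\frac1\tau\int_{h_n-\tau}^{h_n}u_{n,3}\,dz\Big\|_{L^p(I\times\omega)}\le c\,\tau^{1/p'},\qquad0<\tau\le1 .$$
For fixed $\tau$ these averages converge in $L^1(I\times\omega)$. Hence so does $\partial_th_n$. ∎

### 3.2. Identification of the stress

**Proposition 3.9.** *For a further subsequence, $Du_n$ converges in measure on each $Q_k$.*

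*Proof.* On $Q_k\cap\{z>h\}$ the fields $Du_n$ vanish outside sets whose measure tends to zero. By Lemma 2.7 and a diagonal argument, it therefore suffices to treat
$$Q:=\{t\in I,\ |z|<M,\ z<h_\delta\}$$
for fixed $M$ and $\delta$. We verify the assumptions of Lemma A.2 on the open sets
$$O_J:=\{t\in I,\ |z|<M,\ z<h_\delta^J\}\supset Q .$$
Constants may now depend on $M$.

Fix $\sigma<s_1<s_2<2$. Let $a$ belong to $s_1$ in Lemma 2.8(a), and put $r:=\min\{a/2,2\}$. Choose $1<q<\min\{r,p\}$. Then choose $\epsilon\le\delta/5$ with
$$10\epsilon\le\min\{1/s_1-1/s_2,\ 1/q-1/p\}.$$
Let $\delta'$ be given by Lemma 2.6, and put $A_n:=\{z\le(h_n)_{\delta'}\}$. Write $T^J_n$ and $Z^J_n$ for the objects belonging to $h_n$.

By Lemma 2.4(d), we may assume that for each $j$ the operator $T_j$ belonging to $h_n$ is eventually independent of $n$. By Proposition 2.5, $T_n^{J*}$ then converges as $n\to\infty$ in the operator norm from $L^p(\omega)$ to $L^q(\omega)$, uniformly in $t$. Since $u_n\to u$ in $L^p(Q_k)$, the fields
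$$U_n:=T_n^{J*}u_n$$
converge in $L^q(O_J)$.

Fix a large $J$, and let $n$ be so large that Lemma 2.6 applies with $g=h_n$. Then $T^J_n$ maps functions supported in $O_J$ to functions supported in $A_n$, away from the graph of $h_n$. Integration by parts and Lemma 2.4(a) show that in $O_J$
$$(DU_n)e_3=T_n^{J*}\big((Du_n)e_3\big).$$
The horizontal block of $DU_n-Du_n$ is the horizontal symmetric gradient of $(T_n^{J*}-1)u_{n,H}$. Proposition 2.5 and Lemma 2.8(b) therefore give
$$\|DU_n-Du_n\|_{L^q(O_J)}\le cR_J^\epsilon .$$

Let $\psi\in C_0^\infty(O_J)$ be divergence-free, and put $B_n:=1_{A_n}u_n\otimes u_n$. Testing with $(0,T_n^J\psi)$ gives
$$\int U_n\cdot\partial_t\psi=\int(S(Du_n)-B_n):\nabla\psi+\Lambda_n(\psi),$$
where
$$\Lambda_n(\psi):=\int(S(Du_n)-B_n):\nabla(T_n^J\psi-\psi)-1_{A_n}u_n\cdot(\partial_tT_n^J)\psi .$$
The fields $S(Du_n)$, $B_n$ and $1_{A_n}u_n$ are bounded in $L^r_{t,z}L^{s_1'}_x$ for $|z|<M$. Proposition 2.5 with the exponents $s_1,s_2$ gives
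$$|\Lambda_n(\psi)|\le cR_J^\epsilon\,\|(\psi,\nabla\psi)\|_{L^{q'}(O_J)} .$$
By the Hahn–Banach theorem, $\Lambda_n(\psi)=\int\tilde G_n:\nabla\psi+f_n\cdot\psi$ with $\|\tilde G_n\|_q+\|f_n\|_q\le cR_J^\epsilon$.

By Lemma 2.6(ii), $B_n=u_n\otimes u_n$ at the points of $O_J$ with $x\notin Z_n^J(t)$. The sequence $u_n$ converges in measure, and $B_n$ is bounded in $L^r$. Since $|Z^J_n|\le R_J$, we obtain
$$\limsup_{n,l\to\infty}\|B_n-B_l\|_{L^q(O_J)}\le cR_J^{1/q-1/r}.$$
None of these constants depends on $J$. So Lemma A.2 applies with $G_n:=\tilde G_n-B_n$. ∎

### 3.3. The approximate system

**Proposition 3.10.** *For all admissible data there is an approximating sequence.*

*Proof.* Fix $n$. The trigonometric polynomials $h$ of degree at most $n$ with the mean of $h_0$ and with $\|\nabla h\|_2^2\le2\mathcal E_0$ form a compact set. Choose $L=L_n\ge n$ such that $2\|h\|_\infty+6\le L$ on this set. In this proof constants may depend on $n$.

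As in [14], we transport fields from a reference domain. Let $\mathcal P_h$ be the Piola transform associated with
$$\omega\times(-L,0)\to\Omega_h\cap\{z>-L\},\qquad(x,z)\mapsto(x,\,z+(1+z/L)h(x)).$$
It preserves the divergence-free condition, zero boundary values, and boundary values of the form $\beta e_3$ on the top. Let $V$ be the space of divergence-free fields $v\in W^{1,4}(\omega\times(-L,0))$ which vanish at $z=-L$ and equal $\beta_ve_3$ at $z=0$, where $\beta_v=P_n\beta_v$. The function $\beta_v$ has mean zero.

Let $H$ be the closure of $V$ in $L^2$. The map $v\mapsto\beta_v$ is continuous on $H$, since it is a normal trace with values in a finite-dimensional space. Hence
$$(v,w)_h:=\int\mathcal P_hv\cdot\mathcal P_hw+\int_\omega\beta_v\beta_w$$
is an equivalent scalar product on $H$. It depends smoothly on $h$.

For $\mu>0$ put $S_\mu(A):=S(A)+\mu|A|^2A$. We seek $v$ and $h$ with $\partial_th=\beta_v$ and $h(0)=P_nh_0$, such that $u:=\mathcal P_hv$ satisfies
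$$\frac d{dt}(v,w)_h=\int_{\Omega_h}\Big(u\cdot\partial_t(\mathcal P_hw)+(u\otimes u-S_\mu(Du)):\nabla\mathcal P_hw\Big)-\int_\omega\nabla h\cdot\nabla\beta_w\tag{3.11}$$
for all $w\in V$. The initial value $v(0)\in H$ is defined by
$$(v(0),w)_{h(0)}=\int_{\Omega_{h(0)}}u_0\cdot\mathcal P_{h(0)}w+\int_\omega h_1\beta_w .$$
The initial energy is then at most $\mathcal E_0$.

The Galerkin approximations of (3.11) have local solutions by Peano's theorem. For fixed $w$, Reynolds' theorem and the divergence theorem give
$$\frac12\frac d{dt}(w,w)_h=\int_{\Omega_h}\mathcal P_hw\cdot\partial_t(\mathcal P_hw)+\frac12\int_\omega\beta_w^2\,\partial_th,\qquad\int_{\Omega_h}u\otimes u:\nabla u=\frac12\int_\omega\beta_v^3 .$$
So the choice $w=v(t)$ yields (1.2) with $S_\mu$ in place of $S$, and the Galerkin solutions $(v^l,h^l)$ are global. By Korn's inequality, $v^l$ is bounded in $L^\infty(I,H)\cap L^4(I,V)$. The right-hand side of (3.11) is bounded in $L^{4/3}(I,V')$.

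For a subsequence, $h^l$ converges uniformly with all its space derivatives. The Arzelà–Ascoli theorem gives $v^l(t)\rightharpoonup v(t)$ in $H$ for every $t$, and Ehrling's lemma gives $v^l\to v$ in $L^2(I,H)$. The limit satisfies (3.11) with the weak limit $\bar S$ of $S_\mu(Du^l)$ in place of $S_\mu(Du)$.

The time derivative in (3.11) lies in the dual of $L^4(I,V)$, and the scalar product is Lipschitz in time. Mollification in time, with Friedrichs' commutator lemma, therefore gives $v\in C(\bar I,H)$ and the energy identity with dissipation $\int\bar S:Du$. The Galerkin initial values converge strongly. Comparing the energy identities, we find
$$\limsup_l\iint S_\mu(Du^l):Du^l\le\iint\bar S:Du .$$
Minty's argument, applied to the zero extensions, gives $\bar S=S_\mu(Du)$.

Now let $\mu\to0$. The solutions are bounded in $L^\infty_tL^2\cap L^p_tW^{1,p}\subset L^{5p/3}$, and $\mu|Du|^2Du\to0$ in $L^{4/3}$. Since $5p/6>4/3$, the right-hand side of (3.11) is still bounded in $L^{4/3}(I,V')$. As before, the velocities converge weakly at every time and strongly in $L^2$.

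On open sets compactly contained in the limiting fluid region, apply Lemma A.2 with $q=4/3$, $U=u$, $G=\mu|Du|^2Du-u\otimes u$ and $f=0$. It shows that $Du$ converges in measure along a subsequence. So we obtain a solution $(h_n,u_n)$ of (3.11) with $\mu=0$, and Fatou's lemma gives (3.5). Diagonal sequences make these limits valid for all $T$.

It remains to verify property 4 of Definition 3.6. By the product rule, (3.11) extends to $w\in W^{1,\infty}(I,V)$. This gives (3.3) for all admissible $\varphi$ which are smooth in space and Lipschitz in time. A general $(b,\varphi)\in\mathcal T_{\delta,s}(h_n)$ is mollified in space. This preserves the boundary conditions, because $\varphi=be_3$ for $z>h_n-\delta$. In $\{z>h_n-\delta/2\}$ the mollified fields converge in $C^1$. The remaining region lies in $\{z\le(h_n)_{\delta''}\}$ for some $\delta''>0$, and there Lemma 2.8(a) allows us to pass to the limit. ∎

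### 3.4. Limiting process

*Proof of Theorem 3.4.* Take an approximating sequence. By a diagonal argument, Propositions 3.7 and 3.9 hold along one subsequence for all $T$. Let $Du$ be the limit of $Du_n$. It is symmetric and trace-free, vanishes outside the fluid region, and is bounded in $L^p(Q_k)$ uniformly in $k$. Condition 1 of Definition 3.1 is contained in Proposition 3.7.

The product $\partial_th_n\nabla h_n$ is bounded only in $L^1$, so we prove (3.2) by truncation. Let $F\in C^1(\mathbb R)$ be bounded with bounded derivative, let $e\in\mathbb S^2$, and let $\xi\in C_0^\infty(I\times\omega\times\mathbb R)$. The divergence theorem gives
$$\int_I\int_{\Omega_{h_n}}F(u_n\cdot e)\,\partial_e\xi+F'(u_n\cdot e)(Du_n\,e\cdot e)\,\xi=\int_I\int_\omega F(\partial_th_n\,e_3\cdot e)\,\xi(t,x,h_n)\,N_n\cdot e .$$
The left-hand side converges by Vitali's theorem. On the right, $N_n\rightharpoonup N$ in $L^2$, and the other factors converge boundedly in measure. So the identity holds for $(h,u)$. Now let $F$ tend to the identity, with $|F(y)|\le|y|$, $|F'|\le1$ and $F'\to1$. Dominated convergence gives (3.2) for $\Sigma=\xi\,e\otimes e$. By linearity it holds for all symmetric $\Sigma$.

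Next let $(b,\varphi)\in\mathcal T(h)$, where $b$ is a trigonometric polynomial, and take $\varphi_n$ from the proof of Proposition 3.7. The integrands in (3.8) converge in measure on each $Q_k$. By (3.8) and Vitali's theorem they converge in $L^1(I\times\omega\times\mathbb R)$. The other terms of (3.3) converge by weak convergence. Thus (3.3) holds for these test functions.

By Lemma 2.6(ii) and Fatou's lemma, $u$ inherits the bounds of Lemma 2.8 for $1_{\{z\le h_\delta\}}u$ and for $u_3u_H$. Hence (3.8) also holds for $(h,u)$ and its test functions. Remark 2.12 now extends (3.3) to all of $\mathcal T(h)$.

Weak lower semicontinuity and Fatou's lemma give (3.5). Finally, $(h,\partial_th,u)(t)$ converges weakly to the data as $t\to0$, and $\limsup_{t\to0}\mathcal E(t)\le\mathcal E_0$. So the convergence is strong. ∎

## A. Appendix

We use the following properties of Bogovskiĭ's operator $\mathcal B$ on a bounded Lipschitz domain; see [9, Theorem 10.11]. For $1<q<\infty$ it is a bounded right inverse of the divergence, from the $L^q$ functions of mean zero to $W_0^{1,q}$. Moreover, $\|\mathcal B\operatorname{div}F\|_q\le c\|F\|_q$ for $F\in C_0^\infty$.

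**Lemma A.1.** *There is an absolute constant $c_1>0$ with the following property. Let $B\subset\mathbb R^2$ be a disc of radius $r\ge3R$. There is an operator $T=\zeta+K$, acting on functions and vector fields in $B$, such that*

- *$\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ near $\partial B$, and $|\nabla\zeta|\le c/R$;*
- *$Tf=0$ in the concentric disc of radius $r-R$;*
- *$\operatorname{div}TV=T\operatorname{div}V$ and $\int_BTf=\int_Bf$;*
- *for $1<q<\infty$, the operators $A\in\{K,K^*\}$ map $L^q(B)$ to $W^{1,q}_0(B)$, and*
$$\|Af\|_q+R\|\nabla Af\|_q\le c_q(r/R)^{c_1}\|f\|_q .$$

*Proof.* We first take the discs of radii $1$ and $2$. Let $\zeta$ be radial, with $\zeta=0$ near $\{|x|\le1\}$ and $\zeta=1$ near $\{|x|=2\}$. Let $\rho$ be smooth, with integral $1$ and compact support in the annulus $\{1<|x|<2\}$. With Bogovskiĭ's operator on this annulus, set
$$Kf:=\rho\int(1-\zeta)f,\qquad KV:=\mathcal B\Big(\rho\int\nabla\zeta\cdot V-\nabla\zeta\cdot V\Big).$$
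The two identities follow from $\int\nabla\zeta\cdot V=\int(1-\zeta)\operatorname{div}V$ and $\int\rho=1$. The bounds for $K$, and for the scalar $K^*$, are clear. Writing $\nabla\zeta\cdot\partial_iV=\partial_i(\nabla\zeta\cdot V)-\partial_i\nabla\zeta\cdot V$, we obtain $\|K\partial_iV\|_{q'}\le c\|V\|_{q'}$. By duality this is the gradient bound for $K^*$ on vector fields. Its values are supported in $\operatorname{supp}\nabla\zeta$.

In general, take a radial diffeomorphism $\Phi$ which maps these two discs onto those of radii $r-R$ and $r$. We can choose it so that $|\nabla\Phi^{-1}|\le c/R$ and so that the first two derivatives of $\Phi/r$ and of its inverse are bounded by a fixed power of $r/R$. Transform functions as densities and vector fields by the Piola transform. This preserves integrals and the divergence relation, and it changes the scaled estimates by a fixed power of $r/R$. ∎

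Almost everywhere convergence of symmetric gradients is usually proved by Lipschitz truncation [2, 8]. We need a version in which both the equation and the relation between velocity and gradient hold only up to small errors in $L^q$, with $q$ close to $1$. The proof uses Fourier multipliers, in the spirit of compensated compactness. See [4, 17] for related div-curl lemmas.

**Lemma A.2.** *Let $1<q<p$. Let $B\subset\mathbb R\times\omega\times\mathbb R$ be bounded and open, and let $Q\subset B$ be measurable. Let $(D_n)$ be a sequence of symmetric, trace-free fields which is bounded in $L^p(B)$. Suppose that for each $\gamma>0$ there are an open set $O$ with $Q\subset O\subset B$ and sequences $U_n,G_n,f_n$, defined for large $n$ and bounded in $L^q(O)$, such that $U_n$ converges in $L^q(O)$,*
$$\limsup_n\|DU_n-D_n\|_{L^q(O)}+\limsup_{n,l}\|G_n-G_l\|_{L^q(O)}\le\gamma,$$
*and*
$$\int U_n\cdot\partial_t\psi=\int(S(D_n)+G_n):\nabla\psi+f_n\cdot\psi$$
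*for all divergence-free $\psi\in C_0^\infty(O)$. Then a subsequence of $(D_n)$ converges in measure on $Q$.*

*Proof.* The statement is local, so we may assume that $B$ lies in a small cube in the four-dimensional torus. Passing to a diagonal subsequence, we may assume that $S(D_n)$, $G_n$ and $f_n$ converge weakly for each $\gamma\in\{1,1/2,1/3,\dots\}$. For such a $\gamma$ choose $\xi\in C_0^\infty(O)$ with $0\le\xi\le1$ and $|Q\setminus\{\xi=1\}|\le\gamma$. Put
$$U:=U_n-U_l,\quad G:=G_n-G_l,\quad X:=\xi(D_n-D_l),\quad Y:=\xi(S(D_n)-S(D_l)).$$
We call a quantity *small* if the upper limit of its $L^q$ norm as $n,l\to\infty$ is at most $c\gamma$. Here and below, $c$ does not depend on $\gamma$, $\xi$ or the other parameters chosen in this proof.

Let $(\tau,k)$ be the Fourier variables of time and space. Let $\Pi$ be the multiplier given by the orthogonal projection onto
$$\{a\otimes k+k\otimes a\mid a\cdot k=0\},$$
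with $\Pi=0$ at $k=0$. For any field $V$, the Fourier transform of $(1-\Pi)DV$ is $k\otimes k/|k|^2$ times that of $\operatorname{tr}DV$. Since $D(\xi U)-X$ is small and $\operatorname{tr}X=0$,
$$(1-\Pi)X\ \text{ is small.}\tag{A.3}$$

Take the curl of the equation for $U$ and multiply by $\xi$. This gives
$$\partial_t\big(\operatorname{curl}(\xi U)-\nabla\xi\times U\big)=\operatorname{curl}\operatorname{div}(Y+\xi G)+\operatorname{div}F^1+F^0,$$
where $F^0,F^1\rightharpoonup0$ in $L^q$. The operator $\mathcal N:=D\operatorname{curl}(-\Delta)^{-1}$ has order zero. It satisfies $\mathcal N\operatorname{curl}=\Pi D$, and $\Pi D\operatorname{div}Y=\frac12\Delta\Pi Y$ because $Y$ is symmetric. Hence
$$\partial_t(\Pi X+e_1)=\tfrac12\Delta(\Pi Y+e_2)+\mathcal N(\operatorname{div}F^1+F^0)$$
with small $e_1,e_2$.

For $0<\alpha\le1$ and $k\ne0$ define the multipliers
$$M_1:=\frac{i\tau}{i\tau+\alpha|k|^2/2},\qquad M_2:=1-M_1 .$$
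By the Marcinkiewicz multiplier theorem they are bounded on $L^r$ for $1<r<\infty$, uniformly in $\alpha$. Apply $\alpha(\partial_t-\frac\alpha2\Delta)^{-1}$ to the last equation. The resulting operators acting on $F^0$ and $F^1$ are bounded on every $L^r$, and their symbols vanish at infinity. So they are compact on $L^2$ and, by interpolation, on $L^q$. Thus for each fixed $\alpha$,
$$\alpha M_1\Pi X+M_2\Pi Y\ \text{ is small.}\tag{A.4}$$

We now truncate. Let $g:=1_B(1+|D_n|+|D_l|)$. Fix $\lambda_0\ge1$ and $K\in\mathbb N$, and put $\lambda_i:=2^i\lambda_0$ and $\nu:=K^{-1/q}$. We have
$$\sum_i\lambda_i^{p-q}\int_{\{g>\lambda_i\}}g^q\le c\int g^p\le c .$$
So for each $n,l$ there is $\lambda\in\{\lambda_1,\dots,\lambda_K\}$ with $\|g1_{\{g>\lambda\}}\|_q\le c\nu\lambda^{1-p/q}$. Set $\alpha:=\lambda^{p-2}$. Let $X_1,Y_1$ be the restrictions of $X,Y$ to $\{g\le\lambda\}$. Since $|X|\le g$ and $|Y|\le cg^{p-1}$, and since $q<p<2<p'<q'$,
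$$\|X-X_1\|_q+\alpha^{-1}\|Y-Y_1\|_q\le c\nu\lambda^{1-p/q},\qquad\|X_1\|_{q'}+\alpha^{-1}\|Y_1\|_{q'}\le c\lambda^{1-p/q'} .$$

Choose $\gamma\le\nu\min_{1\le i\le K}\lambda_i^{p-1-p/q}$, and put
$$e:=M_1\Pi X_1+\alpha^{-1}M_2\Pi Y_1,\qquad\tilde e:=(1-\Pi)X_1 .$$
By (A.3) and (A.4), for large $n,l$ both fields have $L^q$ norm at most $c\nu\lambda^{1-p/q}$. Their $L^{q'}$ norms are at most $c\lambda^{1-p/q'}$. Interpolation gives $\theta=\theta(p,q)>0$ such that
$$\|e\|_p+\|\tilde e\|_p+\alpha\|e\|_{p'}\le c\nu^\theta .$$
The symbols satisfy $|M_1|^2+|M_2|^2=1$ and $\operatorname{Re}(M_1\overline{M_2})=0$. Parseval's identity therefore yields
$$\int X_1:Y_1=\int e:(\alpha M_2\Pi X_1+M_1\Pi Y_1)+\int\tilde e:Y_1\le c\nu^\theta\big(\|X_1\|_p+\|Y_1\|_{p'}\big)\le c\nu^\theta .$$

The integrand on the left is nonnegative. Let $\eta>0$. By continuity and strict monotonicity of $S$, the integrand is at least some $d=d(\lambda_0,\eta)>0$ wherever $\xi=1$, $g\le\lambda_0$ and $|D_n-D_l|\ge\eta$. Hence
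$$\limsup_{n,l}|Q\cap\{|D_n-D_l|\ge\eta\}|\le\gamma+c\lambda_0^{-p}+c\nu^\theta/d .$$
Let $\gamma\to0$, then $K\to\infty$, and finally $\lambda_0\to\infty$. This shows that $(D_n)$ is Cauchy in measure on $Q$. ∎
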